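\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\La}{\Lambda}
\newcommand{\Aff}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Tz}{T_{(Gz,z)}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}

\title[Submodules in group orbits]{Submodules in group orbits over local rings.\\
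An exact linearization without approximation assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a group $G$ act on a module $M$ over a local ring $R$ containing $\Q$, and let $z\in M$.
We give a linear condition that is necessary and sufficient for $z+\La\subseteq Gz$.
For unipotent $G$ the submodule $\La$ is arbitrary. Unipotence is not needed if $\La$ is
invariant, or if the residue field is $\R$ or algebraically closed.

For $R$-linear algebraic groups this holds over every Henselian ring, with no Noetherian or
approximation assumption, and over no other local ring. For groups with coordinate changes it
holds for formal, analytic and algebraic germs. This strengthens the linearization theorem of
Belitskii and Kerner. We also show that a line meeting a unipotent $R$-linear orbit in $d$
points lies in it, where $d$ does not depend on the ring.
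\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setup}
Throughout, $\kk$ is a field of characteristic zero and $(R,\m)$ is a local $\kk$-algebra with
$R/\m=\kk$. A group $G$ acts $\kk$-linearly on a finitely generated $R$-module $M$. Standard
examples are the right and contact equivalences of germs, and the left-right multiplication,
congruence and conjugation of matrices. Given $z\in M$, the determinacy problem asks:
\begin{equation}\label{Eq.question}
\text{\em for which submodules $\La\subseteq M$ does one have $z+\La\subseteq Gz$?}
\end{equation}
Finite determinacy is the case $\La=\m^iM$. Infinite determinacy is the case
$\La=(\bigcap_i\m^i)M$.

\subsection{The known linearization}
Belitskii and Kerner answer \eqref{Eq.question} when $\La=M_i$ is a member of a $G$-invariant
filtration \cite[Theorem 2.2]{BK}. They assume that $G$ is unipotent for this filtration,
polynomially defined over $\kk$ and of Lie type, and that the completion of $R$ is Noetherian.
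Write $\Tz$ for the tangent space to the orbit. They prove that $M_i\subseteq\Tz$ implies
$z+M_i\subseteq Gz$, provided $R$ has an Artin-type approximation property suited to $G$.
They prove the converse when $\Tz$ is a submodule.

They also ask for the largest submodule in the orbit \cite[\S2.3]{BK}. It need not exist.

\begin{Example}
Let $z=x_1x_2x_3\in\kk[[x_1,x_2,x_3]]$, and let $G$ be the group of coordinate changes tangent to
the identity. Clearly $Gz$ contains $z+\m^2x_2x_3$ and $z+\m^2x_1x_3$. It does not contain
\[
z+x_2x_3^3+x_1x_3^3=x_3\big((x_1+x_3^2)(x_2+x_3^2)-x_3^4\big),
\]
because the second factor is irreducible.
\end{Example}

So a full answer to \eqref{Eq.question} must be a test for each submodule, invariant or not.
The example also shows that the condition $\La\subseteq\Tz$ is not such a test.
We give one in Theorem \ref{Thm.main}, and we remove the approximation assumption.

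\subsection{Structure of the paper}
Section \ref{Sec.results} states the results and compares them with earlier work.
Section \ref{Sec.orbits} treats orbits of nilpotent groups and of algebraic groups.
Section \ref{Sec.jets} applies this to jets over a Noetherian ring.
Section \ref{Sec.nonNoeth} passes to arbitrary Henselian rings, in two different ways.
\begin{itemize}
\item Our linear condition involves finitely many elements of $R$. So for sufficiency one can
work over a smaller ring, where Artin's theorem applies.
\item The inclusion $z+\La\subseteq Gz$ involves infinitely many elements of $G$. For necessity
we treat them as variables, and use an Artin--Rees lemma for the modules that are stable under
permutations of these variables.
\end{itemize}
Section \ref{Sec.proof} completes the proofs and shows that the remaining assumptions are needed.

\section{The main results and their context}\label{Sec.results}

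\subsection{Rings and groups}\label{Sec.assumptions}
Fix a $\kk$-vector space $V$ of dimension $n$ and an algebraic subgroup $H\subseteq GL(V)$ with
Lie algebra $\fh$. Put $E=R\otimes_\kk V$. We consider three cases.
\begin{enumerate}[(I)]
\item $R$ is any Henselian ring. Fix an $R$-subalgebra $A\subseteq\End_R(E)$ and an
$A$-submodule $N\subseteq E$, neither necessarily finitely generated. Put
\[
G=H(R)\cap A,\qquad T_G=(R\otimes\fh)\cap A,\qquad M=E/N.
\]
By the Cayley--Hamilton theorem, $G$ is a group.
\item $R$ is the ring of formal, algebraic or convergent power series in $x=(x_1,\dots,x_m)$.
In the convergent case $\kk$ is a complete valued field.
\item $\kk=\R$, and $R$ is the ring of germs at $0\in\R^m$ of a class of smooth functions.
The class contains the analytic functions and is stable under differentiation, composition,
inversion of maps and solving ordinary differential equations. Examples are $C^\infty$ and the
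log-convex Denjoy--Carleman classes that are stable under differentiation \cite{Ko}.
\end{enumerate}
In cases (II) and (III), fix finitely generated submodules $N=N_1,N_2,\dots,N_l\subseteq E$ and
put $M=E/N$. The group $G$ consists of those operators $v(x)\mapsto U(x)\,v(\phi(x))$ that map each
$N_j$ onto itself, where $U\in H(R)$ and $\phi$ is a coordinate change. The space $T_G$ consists of
the operators in $(R\otimes\fh)\oplus\sum_i\m\,\partial_i$ that map each $N_j$ into itself.

In all cases $T_G$ is a Lie algebra and an $R$-module, and we put $\Tz=T_Gz$.
For $\xi\in T_G$, $a\in R$ and $v\in M$, the Leibniz rule gives
\begin{equation}\label{Eq.Leibniz}
\xi(av)-a\,\xi v\in\m v .
\end{equation}
We call $G$ \emph{unipotent} if every $\xi\in T_G$ is nilpotent on every $M/\m^qM$. This is
implied by unipotence for a filtration in the sense of \cite{BK}. We call a submodule $\La$
\emph{invariant} if $T_G\La\subseteq\La$.

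\begin{Example}
1. A Henselian local ring containing $\Q$ has a coefficient field. So case (I) includes all such
rings, for instance the $C^\nu$-germs for $0\le\nu\le\infty$ and all their quotients.

2. Case (I) covers $GL_R(M)$ and the usual groups acting on matrices. It covers any closed
subgroup scheme of $GL_{a,R}$ of finite presentation, flat or not. Indeed, as in Chevalley's
theorem, such a group is the stabilizer of the part of its ideal that lies in a large enough
finite-rank subrepresentation of the regular representation.

To get the unipotent subgroup $G^{(1)}$ of a filtration $M_\bullet$, replace $V$ by $V\oplus\kk$
and $N$ by $N\oplus R$. Then take the algebra of pairs $(a,c)\in A\times R$ with
$(a-c)M_j\subseteq M_{j+1}$ for all $j$.

3. Cases (II) and (III) cover the right and contact groups, and their analogues for matrices.
Singular rings $R/J$ are included by listing $JE$ among the $N_j$. A condition
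$gv\equiv v\bmod N_j$ is imposed by stabilizing $R(v,1)+N_j\subseteq E\oplus R$.
\end{Example}

\subsection{The criterion}
Let $\La=Rw_1+\dots+Rw_r\subseteq M$, and let $t=(t_1,\dots,t_r)$ be variables. Put
$z(t)=z+\sum t_iw_i\in M[t]$ and
\[
\Theta=\frac{\La[t]+T_G[t]\,z(t)}{\m\La[t]+T_G[t]\,z(t)},\qquad
Z=\Supp\Theta\subseteq\Aff^r_\kk .
\]
For any $R$, the module $\Theta$ is generated over $\kk[t]$ by $r$ elements. The condition
$Z=\emptyset$ is the linear inclusion
\begin{equation}\label{Eq.criterion}
\La\ \subseteq\ T_G[t]\,z(t)+\m\La[t].
\end{equation}

\begin{Theorem}\label{Thm.main}
\leavevmode
\begin{enumerate}[1.]
\item In cases (I), (II), (III), suppose that $Z=\emptyset$, or that $\kk=\R$ and
$Z(\R)=\emptyset$. Then $z+\La\subseteq Gz$.
\item In cases (I), (II), suppose that $\Omega=\{c\in\kk^r\mid z(c)\in Gz\}$ is Zariski dense.
Then $\Omega\cap Z=\emptyset$ and $\La\subseteq\Tz$. If moreover $G$ is unipotent, then
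$Z=\emptyset$.
\item In cases (I), (II), suppose that $G$ is unipotent, or $\La$ is invariant, or $\kk$ is
algebraically closed. Then
\[
z+\La\subseteq Gz\quad\Longleftrightarrow\quad \La\subseteq T_G[t]\,z(t)+\m\La[t].
\]
In cases (I), (II) with $\kk=\R$, and for any $G$ and $\La$, one has $z+\La\subseteq Gz$ if and
only if $Z(\R)=\emptyset$.
\end{enumerate}
\end{Theorem}

The proof is in \S\ref{Sec.proof.main}. The situations left out of part 3 contain counterexamples,
see \S\ref{Sec.sharp}. In case (III) the converse to part 1 is false. Over $\Q$, for non-unipotent
$G$ and non-invariant $\La$, no criterion in terms of the action of $T_G$ exists.

\subsection{Invariant submodules and admissible ideals}
In the setting of \cite{BK} the criterion becomes the familiar one.

\begin{Corollary}\label{Cor.invariant}
Let $\La$ be finitely generated and invariant, and let $T_G$ act on $\La/\m\La$ by nilpotent
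operators. If $\La\subseteq\Tz$, then $z+\La\subseteq Gz$. In cases (I), (II) the converse holds,
and the nilpotence is automatic for unipotent $G$.
\end{Corollary}

For $\La=M_i$ this is \cite[Theorem 2.2]{BK} for our groups, without the approximation, Lie type
and Noetherian assumptions. It also determines the biggest admissible ideal, cf.\
\cite[Corollary 2.4 and \S2.5]{BK}.

\begin{Corollary}\label{Cor.ideal}
In case (I) let $G$ be unipotent, and let $J\subseteq R$ be any ideal. Then $z+JM\subseteq Gz$ if
and only if $J\subseteq\ann(M/\Tz)$.
\end{Corollary}

\noindent(Apply Corollary \ref{Cor.invariant} to $J_0M$, for the finitely generated ideals
$J_0\subseteq J$.) This includes the infinite determinacy of $C^\infty$-matrices.
By Example \ref{Ex.Hensel}, the statement characterizes Henselian rings.

\subsection{Lines in the orbit}
The inclusion $z+\La\subseteq Gz$ can be tested on the submodules $Rw$ with $w\in\La$. Hence the
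next result answers \eqref{Eq.question} also when $\La$ is not finitely generated.

\begin{Corollary}\label{Cor.lines}
In cases (I), (II) let $G$ be unipotent. For $w\in M$ the following are equivalent:
\begin{enumerate}[i.]
\item $z+Rw\subseteq Gz$;
\item $z+cw\in Gz$ for infinitely many $c\in\kk$;
\item there are $\xi_0,\dots,\xi_e\in T_G$ such that, modulo $\m w$,
\[
\xi_0z\equiv w,\qquad \xi_{j+1}z+\xi_jw\equiv0\quad(0\le j<e),\qquad \xi_ew\equiv0 .
\]
\end{enumerate}
In case (I) there is a number $d$, depending only on $H\subseteq GL(V)$, such that $d$ values of
$c$ suffice in ii and one can take $e\le d$ in iii.
\end{Corollary}

Thus $d$ is independent of $R$, $A$, $N$, $z$ and $w$. The proof gives no estimate for it.

\subsection{Arbitrary $\kk$-linear groups}
The abstract class of groups in \cite{BK} is larger than ours, as it allows groups whose tangent
space is not an $R$-module. For those the approximation assumption cannot be dropped
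(Example \ref{Ex.Yoccoz}). But at the level of jets there is still an exact criterion.

\begin{Proposition}\label{Prop.jbj}
Let $M=M_0\supseteq M_1\supseteq\cdots$ be a filtered $\kk$-vector space with a filtered linear
action of a group $G$. Let $T\subseteq\End_\kk(M)$ be a subspace with $TM_j\subseteq M_{j+1}$ for
all $j$. Suppose that $G$ and $\exp(T)$ induce the same set of operators on each $M/M_q$.
Then $z+\kk w\subseteq\bigcap_q(Gz+M_q)$ if and only if for each $q$ there is an infinite sequence
$\xi_0,\xi_1,\ldots\in T$ with
\[
\xi_0z\equiv w,\qquad \xi_{j+1}z+\xi_jw\equiv0\qquad\bmod M_q .
\]
\end{Proposition}

The assumption on $G$ is the Lie type condition of \cite[\S3.6]{BK}. If $w\in M_i\subseteq Tz$,
then the $\xi_j$ can be chosen one after another, because $\xi_jw\in M_i$. So the proposition
contains the jet-by-jet criterion of \cite{BK}.

\subsection{Relation to earlier work}
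\begin{itemize}
\item The finite-dimensional model for \eqref{Eq.criterion} is Mather's lemma
\cite[Lemma 3.1]{Ma}. The use of closed unipotent orbits, and of the unipotent radical of a
transitive affine group, comes from Bruce, du Plessis and Wall \cite{BPW}.
\item Boix, Greuel and Kerner \cite{BGK} extend \cite{BK} to pairs of (weak) Lie type over any
base ring. Their general criteria concern members of a filtration and closures of orbits.
Approximation theorems are then used to reach the orbit itself. Kerner \cite{Ke1} gives further
sufficient conditions and filtration criteria for the right, contact and left-right groups.
\item For the unipotent right and contact groups in case (II), part 1 of Theorem \ref{Thm.main}
is close to Kerner's algebraic Thom--Levine theorem over an affine base \cite[\S4]{Ke2}.
See \cite{Ke3} for change of the base field. In case (III), part 1 is the classical integration of
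vector fields. In case (II), part 2 is in the spirit of the theorem of Hauser and M\"uller that
analytic families with equivalent fibres are trivial \cite{HM}.
\item Positive characteristic is not treated here. For that direction see \cite{GP,BGK,Sv}.
\end{itemize}
The main new points are case (I), in both directions, and the uniform bound in
Corollary \ref{Cor.lines}. To our knowledge the exact criterion is also new in this generality:
non-invariant submodules of infinite codimension, and non-unipotent groups over arbitrary fields.

\section{Orbits and their tangent spaces}\label{Sec.orbits}

We use Mostow's theorem \cite{Mo}. A linear algebraic group in characteristic zero is the
semidirect product of its unipotent radical and a linearly reductive subgroup, called a Levi
subgroup. Any two Levi subgroups are conjugate under the unipotent radical.

\subsection{Equations of a nilpotent orbit}
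Let $W=W_0\supseteq\dots\supseteq W_s=0$ be $\kk$-vector spaces of any dimension. Let
$\fu\subseteq\End_\kk(W)$ be a Lie algebra with $\fu W_j\subseteq W_{j+1}$. For a commutative
$\kk$-algebra $B$ put $U(B)=\exp(B\otimes\fu)$. This is a group by the Baker--Campbell--Hausdorff
formula.

\begin{Lemma}\label{Lem.nilpotent}
For each $z\in W$ there is a polynomial map $F:W\to W$ of degree at most $s^s$ such that
$U(B)z=\{v\in B\otimes W\mid F(v)=z\}$ for every $B$.
\end{Lemma}

\begin{proof}
Choose linear maps $\eta_j:W\to\fu$ such that $\eta_j(y)z\equiv y\bmod W_{j+1}$ for all
$y\in\fu z+W_{j+1}$. Put
\[
F_j(v)=\exp\big(-\eta_j(v-z)\big)v,\qquad F=F_{s-1}\circ\dots\circ F_0 .
\]
Each $F_j$ has degree at most $s$ and preserves each $U(B)$-orbit. So $F(v)=z$ implies
$v\in U(B)z$.

Conversely, suppose that $v=e^\xi z$ and $y=v-z\in B\otimes W_j$. Then
$\xi z=\frac{\xi}{e^\xi-1}\,y\equiv y$ modulo $B\otimes W_{j+1}$. Hence $\eta_j(y)z\equiv y$, and
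so $F_j(v)\equiv z$, modulo $B\otimes W_{j+1}$. Induction on $j$ gives $F(v)=z$ on $U(B)z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop.jbj}]
Fix $q$ and work in $W=M/M_q$. The image $\fu$ of $T$ is a Lie algebra. Indeed,
$\log(e^{c\xi}e^{c\eta})\in\fu$ for all $c\in\kk$, and $\frac12[\xi,\eta]$ is the coefficient of
$c^2$. The congruences say that $w=\xi(t)(z+tw)$, where $\xi(t)=\sum\xi_jt^j$.

If $z+\kk w\subseteq U(\kk)z$, then $F(z+tw)=z$ identically. So $z+tw=g(t)z$ with
$g\in U(\kk[t])$. Take $\xi(t)=g'g^{-1}\in\fu[t]$.

Conversely, given $\xi(t)$, fix $a>q^q$ and truncate $\xi(t)$ modulo $t^a$. The solution of
$g'=\xi(t)g$ with $g(0)=1$ lies in $U(\kk[t])$, as its Magnus expansion is finite. The derivative
of $g^{-1}(z+tw)$ vanishes modulo $t^a$. Thus $z+tw\in U(\kk[t]/t^a)z$, and
$F(z+tw)\equiv z\bmod t^a$. As $\deg F<a$, we get $F(z+tw)=z$.
\end{proof}

\subsection{Affine subspaces in an algebraic orbit}
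Let a linear algebraic $\kk$-group $P$, with Lie algebra $\fp$, act linearly on a
finite-dimensional space $W$. Let $z(t)=z+\sum t_iw_i\in W[t]$, and let $O\subseteq W$ be the orbit
of $z$, a smooth locally closed subvariety. Put
\[
X=\{t\in\Aff^r\mid z(t)\in O\},\qquad
Z_P=\Supp\frac{\sum_i\kk[t]w_i+\fp[t]z(t)}{\fp[t]z(t)} .
\]

\begin{Lemma}\label{Lem.algebraic}
\leavevmode
\begin{enumerate}[1.]
\item If $X$ is dense, then $X\cap Z_P=\emptyset$.
\item If $0\notin Z_P$, then $X\supseteq\Aff^r\setminus Z_P$.
\item If $\fp$ acts on $W$ by nilpotent operators, then $X$ is closed.
\item Let $r=1$. If $Z_P=\emptyset$, or if $\kk=\R$ and $Z_P(\R)=\emptyset$, then
$z+w_1\in P(\kk)z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. The set $X$ is locally closed and dense, hence open. The partial derivatives $w_i$ of the
morphism $z(t):X\to O$ are sections of the pulled back tangent bundle of $O$. In characteristic
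zero this bundle is generated by the sections $\xi z(t)$ with $\xi\in\fp$.

2. Work over $\bar\kk$. Let $c\notin Z_P$ and $v(s)=z(sc)$. For $s_0\in\{0,1\}$ we have
$v'=\xi(s)v$ with $\xi(s)\in\fp[[s-s_0]]$. The equation $g'=\xi(s)g$, $g(s_0)=1$, has a solution
in $P(\bar\kk[[s-s_0]])$, and then $v(s)=g(s)v(s_0)$. So $v$ sends the generic point of $\Aff^1$
into the orbits of both $v(0)$ and $v(1)$. Therefore these orbits coincide.

3. By Engel's theorem the identity component of $P$ acts through a unipotent group. Its orbits
are closed by Lemma \ref{Lem.nilpotent}, and $O$ is a finite union of them.

4. In the real case, part 2 gives $z+\R w_1\subseteq O(\R)$. The $P(\R)$-orbits are open in
$O(\R)$ and the line is connected, so it lies in one of them.

Now let $Z_P=\emptyset$, so that $X=\Aff^1$. The pullback of $P\to O$ is a torsor $\mathcal X$ over
$\Aff^1_\kk$ under the stabilizer $P_z$. It has a rational point over $0$. It suffices to find a
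section of $\mathcal X$.

The cover $\mathcal X/P_z^\circ\to\Aff^1$ is finite and \'etale. Its component through the rational
point is geometrically connected, so has degree one, since $\Aff^1_{\bar\kk}$ is simply connected.
We may therefore assume that the structure group is connected.

By the theorem of Raghunathan and Ramanathan \cite{RR}, in characteristic zero every torsor on
$\Aff^1_\kk$ under a connected reductive group is pulled back from $\kk$. So the quotient of
$\mathcal X$ by the unipotent radical, being trivial over $0$, has a section. The preimage of this
section is a torsor under a unipotent group on an affine scheme, hence is trivial.
\end{proof}

\section{Linearization at the level of jets}\label{Sec.jets}

In this section $R$ is Noetherian and we are in case (I) or (II). The Henselian property is not
used.

\subsection{The jet groups}
Let $\Gamma_q$ be the algebraic $\kk$-group $H(R/\m^q)$ in case (I), and
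$H(R/\m^q)\rtimes\Aut_\kk(R/\m^q)$ in case (II). Let $G_q\subseteq\Gamma_q$ be the subgroup defined
by the conditions of \S\ref{Sec.assumptions} taken modulo $\m^q$. So in case (I) its elements lie in
the image $A_q$ of $A$, and in case (II) they stabilize the images of the $N_j$.

The images of the groups $G_j$ in $G_q$, for $j\ge q$, form a decreasing chain of closed
subgroups. Let $P_q$ be its stable value. It acts on $M/\m^qM$. The group $G$ maps to $P_q(\kk)$,
and the morphisms $P_{q+1}\to P_q$ are surjective.

\begin{Lemma}\label{Lem.Lie}
The map $T_G\to\Lie P_q$ is surjective.
\end{Lemma}

\begin{proof}
The module $T_G$ is the kernel of an $R$-linear map of finitely generated modules. In case (I)
this map is $\xi\mapsto\xi\bmod A$. In case (II) it is $\xi\mapsto(\xi v\bmod N_j)$, where $v$ runs
over generators of each $N_j$. Group schemes of finite type in characteristic zero are smooth,
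so $\Lie G_q$ is given by the same conditions modulo $\m^q$. As completion is exact,
$\varprojlim\Lie G_q=\widehat R\otimes_RT_G$.

Further, $\Lie P_q$ is the image of $\Lie G_j$ for all $j\gg0$. These spaces have finite
dimension, so $\Lie P_q$ is the image of the inverse limit. This equals the image of $T_G$.
\end{proof}

Denote by $X_q$ and $Z_q$ the sets $X$ and $Z_P$ for the action of $P_q$ on $M/\m^qM$.

\begin{Lemma}\label{Lem.Zq}
One has $Z_q\subseteq Z$ for all $q$, with equality for $q\gg0$.
\end{Lemma}

\begin{proof}
Put $Q=M[t]/T_G[t]z(t)$, and let $\bar\La\subseteq Q$ be the image of $\La[t]$. Then
$\Theta=\bar\La/\m\bar\La$. By Lemma \ref{Lem.Lie}, $Z_q$ is the support of
$\bar\La/(\bar\La\cap\m^qQ)$. This module is a quotient of $\bar\La/\m^q\bar\La$, whose support is
$Z$. For $q\gg0$ it surjects onto $\Theta$, by the Artin--Rees lemma over $R[t]$.
\end{proof}

\subsection{A degree bound independent of the ring}

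\begin{Lemma}\label{Lem.degree}
Given $H\subseteq GL(V)$, $r$ and $q$, there is a number $D$ with the following property. Take any
field $K\supseteq\kk$, any Noetherian local $K$-algebra with residue field $K$, and any
$A,N,z,w_1,\dots,w_r$ over it as in case (I). Then $X_q$ is dense, or lies in a hypersurface of
degree at most $D$ in $\Aff^r_{\bar K}$.
\end{Lemma}

\begin{proof}
Extend the scalars of all the jet groups and jet spaces to $\bar K$. Regard $H$ as the subgroup of
constant matrices in each $\Gamma_j$. Let $L$ be a Levi subgroup of $P_1\subseteq H$.

\emph{Step 1.} There are compatible elements $u_j\in\Gamma_j$ with $u_1=1$ and
$u_jLu_j^{-1}\subseteq P_j$. Indeed, lift $u_j$ to $u\in\Gamma_{j+1}$. The kernel $\Delta$ of
$\Gamma_{j+1}\to\Gamma_j$ is unipotent. The preimage of $u_jLu_j^{-1}$ in $P_{j+1}$ has a Levi
subgroup, and this is also a Levi subgroup of $\Delta\rtimes uLu^{-1}$. So it equals
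$\delta uLu^{-1}\delta^{-1}$ for some $\delta\in\Delta$. Put $u_{j+1}=\delta u$.

\emph{Step 2.} Put $L'=\{h\in H\mid u_jhu_j^{-1}\in A_j\text{ for all }j\}$. This set contains $L$
and is cut out in $H$ by linear equations. For $h\in L'$ the elements $u_jhu_j^{-1}\in G_j$ are
compatible, so they lie in $P_j$. Let $U\subseteq P_q$ be the preimage of the unipotent radical
of $P_1$. Then $P_q=u_qLu_q^{-1}\cdot U$. Therefore $X_q$ is the projection of
\[
\{(h,c)\in L'\times\Aff^r\mid u_qhu_q^{-1}z(c)\in Uz\}.
\]

\emph{Step 3.} The unipotent radical of $P_1$ fixes a complete flag in $V$. Use this flag to
refine the $\m$-adic filtration. We get a filtration of $M/\m^qM$ of length $nq$, on whose
quotients $U$ acts trivially. By Lemma \ref{Lem.nilpotent}, the set in Step 2 is cut out in
$H\times\Aff^r$ by equations of degree at most $2(nq)^{nq}$.

Such equations lie in a space of bounded dimension. So all these sets are fibres of one family
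of finite type over $\kk$. Apply Chevalley's constructibility theorem to this family. It shows
that $X_q$ is a Boolean combination of a bounded number of hypersurfaces of bounded degree.
If $X_q$ is not dense, then it lies in their union.
\end{proof}

\section{Beyond Noetherian rings}\label{Sec.nonNoeth}

This section concerns case (I). Note that, in all three cases, a polynomial $p\in\kk[t]$
annihilates $\Theta$ exactly when there are relations
\begin{equation}\label{Eq.relations}
p(t)\,w_i=\xi_i(t)\,z(t)+\sum_jm_{ij}(t)\,w_j,\qquad \xi_i\in T_G[t],\quad m_{ij}\in\m[t].
\end{equation}

\subsection{Descent to a ring with approximation}

\begin{Lemma}\label{Lem.descent}
Suppose $p\Theta=0$. There is a local homomorphism $\rho:R_0\to R$, where $R_0$ is the
Henselization of a finitely generated $\kk$-algebra at a rational point, and there are data
$G_0,M_0$ of type (I) over $R_0$, with the following properties.
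The map $\rho$ induces $G_0\to G$, $T_{G_0}\to T_G$ and an inclusion $M_0\subseteq M$.
One has $z,w_i\in M_0$, and the corresponding module $\Theta_0$ satisfies $p\Theta_0=0$.
If $G$ is unipotent, then so is $G_0$.
\end{Lemma}

\begin{proof}
Lift $z$ and the $w_i$ to $E$. Take the $\kk$-subalgebra of $R$ generated by the coordinates of
these lifts, and by all the coefficients of the $\xi_i$ and $m_{ij}$ in \eqref{Eq.relations}.
Choose a part of a basis of $V$ that minimally generates $M$, and adjoin also the coefficients
that express the other basis vectors through it in $M$.

Let $R_0$ be the Henselization of this algebra at its intersection with $\m$. The map $\rho$
exists because $R$ is Henselian. Define $G_0$ and $M_0$ by the preimages of $A$ and $N$ under
$\rho$. Then $M_0\to M$ is injective, so \eqref{Eq.relations} holds over $R_0$. Finally
$M_0/\m_0M_0\cong M/\m M$, and an $R_0$-linear operator that is nilpotent on this space is
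nilpotent on each $M_0/\m_0^qM_0$.
\end{proof}

\subsection{The Artin--Rees lemma up to symmetry}
Let $\mathfrak S$ be the group of permutations of $\N=\{1,2,\dots\}$. We use the following theorem,
which goes back to Cohen \cite{Co}; see \cite{AH} and \cite[Theorem 1.1]{HS}.
\emph{Let $\mathfrak S$ act on $\kk[y_{j,i}\mid 1\le j\le a,\ i\in\N]$ through the second index.
Then the $\mathfrak S$-stable ideals satisfy the ascending chain condition.}

Let $B_0,B_1$ be finitely generated $\kk$-algebras. Put $S=B_0\otimes B_1\otimes B_1\otimes\cdots$,
with $\mathfrak S$ permuting the copies of $B_1$.

\begin{Lemma}\label{Lem.AR}
Let the ideal $\fa\subseteq S$ be generated by the orbits of finitely many elements of
$B_0\otimes B_1$. Let $Q$ be the quotient of $S^n$ by a stable submodule, and let
$\bar\La\subseteq Q$ be a stable submodule. Then $\bar\La\cap\fa^qQ\subseteq\fa\bar\La$ for some $q$.
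\end{Lemma}

\begin{proof}
Take the Rees algebra $\mathcal S=\bigoplus_j\fa^j$ and the module $\mathcal Q=\bigoplus_j\fa^jQ$.
Make $\mathcal S\oplus\mathcal Q$ a ring by putting $\mathcal Q^2=0$. As a $\kk$-algebra it is
generated by finitely many families $(y_i)_{i\in\N}$ with $\sigma(y_i)=y_{\sigma(i)}$. Here an
invariant generator counts as a constant family.

By the quoted theorem, the stable submodules of $\mathcal Q$ satisfy the ascending chain condition.
So $\bigoplus_j(\bar\La\cap\fa^jQ)$ is generated in degrees less than some $q$. Then
$\bar\La\cap\fa^qQ=\sum_{j<q}\fa^{q-j}(\bar\La\cap\fa^jQ)\subseteq\fa\bar\La$.
\end{proof}

\subsection{From many points of the orbit to the tangent space}

\begin{Proposition}\label{Prop.key}
In case (I), if $\Omega=\{c\in\kk^r\mid z(c)\in Gz\}$ is Zariski dense, then $0\notin Z$.
\end{Proposition}

\begin{proof}
Lift $z,w_j$ to $\tilde z,\tilde w_j\in E$, with residues $z^0,w_j^0\in V$. For $c\in\Omega$ choose
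$g_c\in G$ with $g_cz=z(c)$, and put $y_c=(c,\ g_c\bmod\m)\in\kk^r\times H(\kk)$.

The Zariski closure of these points has an irreducible component $Y$ that dominates $\Aff^r$.
The points $y_c$ that lie on $Y$ are dense in $Y$. Hence $Y$ is geometrically integral, and for
each $e$ the $e$-tuples of such points are dense in $Y^e$.

\emph{Step 1. The universal problem.} Put $S_e=\kk[V^{r+1}\times(Y\times H)^e]$ and
$S=\bigcup_eS_e$. We have the tautological elements
\[
\mathbf z,\mathbf w_1,\dots,\mathbf w_r\in S\otimes V,\qquad
(\mathbf c_i,\mathbf h_i)\in Y(S),\qquad \mathbf g_i\in H(S)\qquad(i\in\N).
\]
Let $\fa\subset S$ be generated by the coordinates of $\mathbf z-z^0$, $\mathbf w_j-w_j^0$ and
$\mathbf g_i-\mathbf h_i$. Then $S_e/(\fa\cap S_e)=\kk[Y^e]$.

Let $\mathbf A\subseteq\End_S(S\otimes V)$ be the $S$-algebra generated by the $\mathbf g_i$.
Let $\mathbf N\subseteq S\otimes V$ be the $\mathbf A$-submodule generated by the elements
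$\mathbf g_i\mathbf z-\mathbf z(\mathbf c_i)$. Put
\[
\mathbf M=(S\otimes V)/\mathbf N,\qquad \mathbf T=(S\otimes\fh)\cap\mathbf A,\qquad
Q=\mathbf M[t]/\mathbf T[t]\,\mathbf z(t).
\]
Let $\bar\La\subseteq Q$ be the $S[t]$-submodule generated by the $\mathbf w_j$. All these objects
are $\mathfrak S$-stable. Lemma \ref{Lem.AR}, applied to $S[t]$, gives $q\ge1$ with
\begin{equation}\label{Eq.AR}
\bar\La\cap\fa^qQ\subseteq\fa\bar\La .
\end{equation}

\emph{Step 2. A Noetherian stage.} Take $D$ from Lemma \ref{Lem.degree} for this $q$, and put
$e=\binom{D+r}{r}$. Let $R'$ be the localization of $S_e$ at the prime $\fa\cap S_e$. It is
Noetherian and contains its residue field $K=\kk(Y^e)$. Define $A'$ and $N'$ over $R'$ as in
Step 1, using only the indices $i\le e$. They give a group $G'$ acting on a module $M'$.

For $i\le e$ we have $\mathbf g_i\in G'$ and $\mathbf g_i\mathbf z=\mathbf z(\mathbf c_i)$ in $M'$.
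So the set $X_q$ of these data contains $\mathbf c_1,\dots,\mathbf c_e\in K^r$. The coordinates of
these points are algebraically independent over $\kk$, since $Y^e$ dominates $\Aff^{re}$.
Hence the matrix of values at these points of the $e$ monomials of degree at most $D$ is
invertible. So no hypersurface of degree at most $D$ contains them.

By Lemma \ref{Lem.degree}, $X_q$ is dense. As $0\in X_q$, Lemma \ref{Lem.algebraic}(1) gives
$0\notin Z_q$. By Lemma \ref{Lem.Lie} there is $p\in K[t]$ with $p(0)\ne0$ and
\[
p\,\mathbf w_j\in T_{G'}[t]\,\mathbf z(t)+\m_{R'}^qM'[t]\qquad\text{for all }j .
\]
Clear the denominators. We get $p\in S_e[t]$ with $p(0)\notin\fa$ and $p\bar\La\subseteq\fa^qQ$.
By \eqref{Eq.AR}, $p\bar\La\subseteq\fa\bar\La$.

\emph{Step 3. Specialization.} The class of $p(0)$ is a non-zero function on $Y^e$. Choose
$c_1,c_2,\ldots\in\Omega$ with all $y_{c_i}\in Y$, such that this function does not vanish at
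$(y_{c_1},\dots,y_{c_e})$. Define $\rho:S\to R$ by
\[
\mathbf z\mapsto\tilde z,\qquad \mathbf w_j\mapsto\tilde w_j,\qquad
(\mathbf c_i,\mathbf h_i)\mapsto y_{c_i},\qquad \mathbf g_i\mapsto g_{c_i}.
\]
It sends $\fa$, $\mathbf A$, $\mathbf N$, $\mathbf T$ into $\m$, $A$, $N$, $T_G$, respectively.
Therefore $\rho(p)\La\subseteq T_G[t]z(t)+\m\La[t]$. The reduction of $\rho(p)$ modulo $\m$ thus
annihilates $\Theta$, and it does not vanish at $t=0$.
\end{proof}

\section{Linearization over $R$}\label{Sec.proof}

\subsection{The criterion for an invariant submodule}

\begin{Lemma}\label{Lem.invariant}
In any of the three cases, let $\La$ be invariant. Each of the following conditions implies
$Z=\emptyset$:
\begin{enumerate}[a.]
\item $\La\subseteq\Tz$, and $T_G$ acts on $\La/\m\La$ by nilpotent operators;
\item $Z(\kk)=\emptyset$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider the finite-dimensional affine space $\mathbb E=(z+\La)/\m\La$. Each $\xi\in T_G$ with
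$\xi z\in\La$ defines an affine vector field $v\mapsto\xi v$ on $\mathbb E$. These fields form a
Lie algebra $\fb$. Let $Z'\subseteq\mathbb E$ be the closed subset where $\fb$ does not span the
tangent space.

For $\xi(t)\in T_G[t]$, invariance shows that $\xi(t)z(t)\in\La[t]$ if and only if
$\xi(t)z\in\La[t]$. So $\Theta$ is the cokernel of the evaluation map $\fb[t]\to(\La/\m\La)[t]$ at
$z(t)$. Thus $Z$ is the preimage of $Z'$ under the surjective affine map $z(t):\Aff^r\to\mathbb E$.

a. The algebra $\fb$ consists of nilpotent elements, so $\exp\fb$ is a unipotent group of affine
transformations. The orbit of $z$ is open because $\La\subseteq\Tz$. It is closed by
Lemma \ref{Lem.nilpotent}. So the group is transitive, and $Z'=\emptyset$.

b. Let $P$ be the algebraic group of affine transformations that normalize $\fb$. It preserves
$Z'$, and $\Lie P\supseteq\fb$. Take a Levi decomposition $P=U\rtimes L$. Being linearly reductive,
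$L$ fixes a rational point $o\in\mathbb E$. By assumption $o\notin Z'$, so the orbit $Uo=Po$ is
open. It is also closed, hence equals $\mathbb E$. Since $Z'$ is $P$-stable and misses $o$, it is
empty.
\end{proof}

\subsection{Proof of Theorem \ref{Thm.main}}\label{Sec.proof.main}
\leavevmode

\noindent\textbf{1.} \emph{Step 1. Reduction to a line.} Choose $p\in\kk[t]$ with $p\Theta=0$, such
that $p=1$, or $\kk=\R$ and $p$ has no real zeros. In the second case take the sum of the squares
of generators of $\ann\Theta$.

Fix $w=\sum a_iw_i\in\La$, and substitute $t_i=a_is$ in \eqref{Eq.relations}.
By \eqref{Eq.Leibniz}, the term $\xi_i(t)z(t)$ becomes $\xi_i(as)(z+sw)$ modulo $\m\La[s]$.
Denoting residues modulo $\m$ by bars, we get
\[
p(\bar as)\La\subseteq T_G[s](z+sw)+\m\La[s].
\]
The determinant trick now gives
\begin{equation}\label{Eq.line}
f(s)\,w=\xi(s)(z+sw),\qquad \xi\in T_G[s],\quad f\in R[s],\quad \bar f(s)=p(\bar as)^r .
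\end{equation}
So we may replace $\La$ by $Rw$ and $p$ by $\bar f$. It remains to prove that $z+w\in Gz$.

\emph{Step 2. Cases (I) and (II).} In case (I), Lemma \ref{Lem.descent} allows us to assume that
$R$ is the Henselization of a finitely generated algebra at a point. By Lemmas \ref{Lem.Zq} and
\ref{Lem.algebraic}(4), for each $q$ some element of $P_q(\kk)\subseteq G_q(\kk)$ sends $z$ to $z+w$
modulo $\m^qM$.

The conditions $g\in G$, $gz=z+w$ form a finite system of equations. The unknowns are the entries
of $U$, the inverse of $\det U$, the components of $\phi$ (in case (II)), and the coefficients
expressing membership in $A$, $N$ or the $N_j$. The equations are polynomial in all the unknowns
except $\phi$, in which they are power series of the same type as $R$. It is enough to require
$gN_j\subseteq N_j$, since the chain $N_j\subseteq g^{-1}N_j\subseteq\cdots$ stabilizes.
Invertibility of $\phi$ is a condition modulo $\m^2$.

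We have solved this system modulo every $\m^q$. The strong approximation theorem for complete local
rings \cite{PP} gives a solution over $\widehat R$ that agrees modulo $\m^2$ with one of these
approximate solutions. For our rings, Artin's theorems \cite{Ar68,Ar69,DL} give a solution over
$R$ that agrees modulo $\m^2$ with the formal one. (See \cite{Ro} for a survey of these results.)
Thus $z+w\in Gz$.

\emph{Step 3. Case (III).} The operator $\eta(s)=\xi(s)/f(s)=a(x,s)+\sum b_i(x,s)\partial_i$ is
defined near $\{0\}\times[0,1]$. Here $a$ takes values in $\fh$, and $b(0,s)=0$. Solve
\[
\partial_s\phi=-b(\phi,s),\qquad \partial_sU=-U\,a(\phi,s),\qquad \phi(x,0)=x,\quad U(x,0)=1 .
\]
The solution exists near $\{0\}\times[0,1]$ and belongs to our class, and $U$ takes values in
$H(\R)$. The operators $g(s)v=U\cdot(v\circ\phi)$ satisfy $g'(s)=-g(s)\eta(s)$.

Let $v_1,\dots,v_e$ generate one of the $N_j$. Each $\eta(s)v_i$ is a combination of
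$v_1,\dots,v_e$, with coefficients that are functions of $(x,s)$ in the class. So the vectors
$g(s)v_i$ solve a linear differential system. Hence they are obtained from $v_1,\dots,v_e$ by an
invertible matrix in the class. This shows that $g(s)\in G$.

Lift $z,w$ to $E$. By \eqref{Eq.line}, the derivative
$\frac{d}{ds}g(s)(z+sw)=g(s)\big(w-\eta(s)(z+sw)\big)$ is a combination of the generators of $N$,
again with coefficients in the class. Integration over $[0,1]$ gives $g(1)(z+w)=z$ in $M$.

\medskip
\noindent\textbf{2.} First, $0\notin Z$. In case (I) this is Proposition \ref{Prop.key}.
In case (II) we have $\Omega\subseteq X_q$ for all $q$, and we apply
Lemmas \ref{Lem.algebraic}(1) and \ref{Lem.Zq}. For $c\in\Omega$, the same argument with $z(c)$ in
place of $z$ gives $c\notin Z$.

Choose $p$ with $p\Theta=0$ and $p(0)\ne0$. Setting $t=0$ in \eqref{Eq.relations} gives
$\La\subseteq\Tz+\m\La$. By Nakayama's lemma, $\La\subseteq\Tz$.

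Let $G$ be unipotent. In case (I) apply Lemma \ref{Lem.descent} to $p$, and note that
$\Theta_0=0$ implies $\Theta=0$. So we may assume that $R$ is Noetherian and $0\notin Z$. Then
$0\notin Z_q$ for all $q$. By parts 2 and 3 of Lemma \ref{Lem.algebraic}, $X_q$ is dense and
closed. By part 1 of that lemma, $Z_q=\emptyset$. Lemma \ref{Lem.Zq} gives $Z=\emptyset$.

\medskip
\noindent\textbf{3.} Sufficiency is part 1. If $z+\La\subseteq Gz$, then $\Omega=\kk^r$, so
$Z(\kk)=\emptyset$ by part 2. This settles the real and the algebraically closed cases.
For unipotent $G$ use part 2 again. For invariant $\La$ use Lemma \ref{Lem.invariant}(b). \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{Cor.invariant}]
The two implications follow from Lemma \ref{Lem.invariant}(a) and parts 1 and 2 of the theorem.
Let $G$ be unipotent and $\xi\in T_G$. In case (II), $\La/\m\La$ is a subquotient of some
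$M/\m^qM$, by the Artin--Rees lemma. In case (I) we have $\xi^nM\subseteq\m M$. By the
Cayley--Hamilton theorem, $\xi^{n^2}$ acts on $M$ as a polynomial in $\xi$ with coefficients in
$\m$. In both cases $\xi$ is nilpotent on $\La/\m\La$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor.lines}]
Condition iii is \eqref{Eq.criterion} for $\La=Rw$, written coefficient by coefficient. So the
equivalences follow from the theorem.

Suppose that no uniform bound exists. Then for each $d$ there are unipotent data of type (I) over
a ring $R_d$, with $z+cw\in Gz$ for $d$ values of $c$, but with no solution of iii having $e\le d$.
Take their ultraproduct for a non-principal ultrafilter. The resulting ring is Henselian and
local, and the ultrapower $\kk^*$ is a coefficient field of it. We get data of type (I) for the
group $H_{\kk^*}$.

Unipotence is preserved, since it means that $\xi^nM\subseteq\m M$ for all $\xi\in T_G$.
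Condition ii holds over $\kk^*$, hence iii holds for some $e$. By \L o\'s's theorem, iii holds with
this $e$ over infinitely many $R_d$. This is a contradiction.
\end{proof}

\subsection{Sharpness of the assumptions}\label{Sec.sharp}

\begin{Example}[The Henselian property is necessary]\label{Ex.Hensel}
Suppose that Corollary \ref{Cor.ideal} holds over a local ring $R$. Let $B=R[y]/(f)$ with $f$ monic
of degree $a$. Let $G=1+\m B$ act on $M=B$ by $u\cdot v=u^2v$.

This action has the form required in (I). Take $H=GL_a$, acting on
$E=B\oplus R\oplus(B\otimes_RB)$. Let $A$ consist of the multiplications by triples $(u,c,b)$ with
$u-c\in\m B$. Present $M$ as the quotient of the last summand given by the multiplication map.

For $z=1$ we have $\Tz=\m M$. So each element of $1+\m B$ is a square in $1+\m B$. Let $\bar e$ be
an idempotent of $B/\m B$, and lift $2\bar e-1$ to $v\in B$. Write $v^2=u^2$ with $u\in1+\m B$.
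Then $(1+v/u)/2$ is an idempotent that lifts $\bar e$. Lifting of idempotents, for all monic $f$,
means that $R$ is Henselian \cite[Chapter I]{Ra}.
\end{Example}

\begin{Example}[With coordinate changes it is not sufficient]
Let $R\subset C^\infty(\R,0)$ consist of the germs whose Taylor series is algebraic. This ring is
Henselian, and stable under composition and differentiation. Let $G$ consist of the coordinate
changes $\phi\equiv x\bmod x^4$, acting on $M=R$. Put $z=e^{-1/x^2}$ and $w=xz$.
The field $\xi=\frac12x^4\partial_x$ satisfies $\xi z=w$ and $\xi w\in\m w$, so
\eqref{Eq.criterion} holds for $\La=Rw$. But $z\circ\phi=z+w$ forces
$\phi^{-2}=x^{-2}-\log(1+x)$, so $\phi\notin R$.
\end{Example}

\begin{Example}[Groups whose tangent space is not a module]\label{Ex.Yoccoz}
Let $M=R=\C\{x,y\}$, with the $\m$-adic filtration. Let $G$ consist of the operators
$v\mapsto u\cdot v(\phi(x),\phi(y))$, where $u\in1+\m$ and $\phi=x+O(x^2)$. This group is unipotent
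and of Lie type. For $z=y-\lambda x$ we have
\[
\Tz=\m z+\{b(y)-\lambda b(x)\mid b\in x^2\C\{x\}\}.
\]
Take $\lambda=e^{2\pi i\alpha}$, where the denominators of the continued fraction of $\alpha$
satisfy $q_{j+1}=2^{q_j}q_j+q_{j-1}$. Then $|\lambda^j-1|\ge\epsilon^j$ for some $\epsilon>0$ and
all $j\ge1$. So the equation $b(\lambda x)-\lambda b(x)=h(x)$ is solvable for all
$h\in x^2\C\{x\}$, and $\Tz=\m^2$.

On the other hand, $\sum_j q_j^{-1}\log q_{j+1}=\infty$. By Yoccoz's theorem \cite{Yo}, the germ
$\lambda x+x^2$ is then not analytically conjugate to $\lambda x$. Hence $z-x^2\notin Gz$.
\end{Example}

\begin{Example}[No converse in case (III)]
Let $R=E=C^\infty(\R^2,0)$ and $H=\{1\}$. Put
\[
a=e^{-1/y^2}\sin(\pi/y),\qquad b=e^{-1/y^4}\sin\big(xe^{1/y^2}\big).
\]
Take $N_1=\m^2$, $N_2=(a,b)$ and $N_3=(y)$. In $M=R/\m^2$ consider $z=x$ and the invariant submodule
$\La=Ry$.

Given $c\in\R$, choose a smooth $\sigma(y)$ such that $\sigma-cy$ is flat and
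$\sigma(1/j)\in2\pi e^{-j^2}\mathbb Z$ for all integers $j\ne0$. The function
$b(x+\sigma(y),y)-b(x,y)$ vanishes on the lines $y=1/j$. All its derivatives are $O(e^{-\nu/y^2})$
for every $\nu$. So it is a smooth multiple of $a$. Hence $(x,y)\mapsto(x+\sigma(y),y)$ belongs to
$G$, and $z+\La\subseteq Gz$.

At the points $(0,1/j)$ the functions $a,b$ vanish and have independent differentials. So every
$\xi\in T_G$ vanishes at these points for large $j$. Therefore $\La\not\subseteq\Tz$.
\end{Example}

\begin{Example}[An arithmetic obstruction]
Let $R=\kk=\Q$, $M=\Q(i)$, $z=1$ and $\La=\Q i$. Let $G=\Q(i)^\times$ act either by $v\mapsto uv$
or by $v\mapsto u^2v$. In both cases $T_G$ acts on $M$ by the same set of operators, and
$Z=\{t^2+1=0\}$. The line $z+\La$ lies in the first orbit. It does not lie in the second, since
$1+i$ is not a square. So, without one of the alternatives in part 3 of Theorem \ref{Thm.main},
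the action of $T_G$ does not determine the answer to \eqref{Eq.question}.
\end{Example}

\end{document}
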